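\documentclass[12pt,a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\HH}{\mathcal H}
\newcommand{\KK}{\mathcal K}
\newcommand{\gen}[1]{\langle#1\rangle}
\newcommand{\ov}{\overline}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}

\begin{document}

\title{A Krull--Remak--Schmidt theorem for central products of finite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how far a factorisation of an arbitrary finite group as a
central product of centrally indecomposable subgroups is unique.
Extending work of Tang and Wilson, we show that the derived subgroups and
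the central quotients of the factors are determined by the group, apart
from one kind of exchange among $2$-groups of class~$2$. For permutation
groups such a factorisation can be found in polynomial time. We also
answer a question of Wilson: the isomorphism types of the factors are not
determined, even in groups of class~$2$ and exponent~$p$.
\end{abstract}

\section{Introduction}

By the classical theorem of Krull, Remak and Schmidt, any two
decompositions of a finite group into directly indecomposable factors are
carried to one another by a central automorphism; see
Robinson~\cite{Robinson}~3.3.8. Our subject is the corresponding problem
for central products. A \emph{central decomposition} of a finite group
$G$ is a set of subgroups which centralise one another and generate $G$,
such that no proper subset generates $G$. Its \emph{length} is the number
of its members. A non-trivial group is \emph{centrally indecomposable} if
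it is not the product of two proper subgroups which centralise each
other, and a central decomposition is \emph{fully refined} if all its
members have this property. As $D_8\circ D_8\cong Q_8\circ Q_8$, the
members of a fully refined decomposition are not unique up to
isomorphism, and the problem is to find what is unique.

Tang~\cite{Tang67} proved uniqueness modulo the centre when $G'$ is a
central cyclic $p$-group. In~\cite{Tang70} he extended this to a larger
class of groups, but he also found a $2$-group with fully refined
decompositions of different lengths. For groups of class~$2$ and
exponent~$p$, Wilson~\cite{WilsonJordan} proved that the length, the
orders of the members, and the orders of their centres are invariants,
and he left open whether the isomorphism types of the members are
invariants as well. In~\cite{WilsonCentral} he gave a polynomial-time
algorithm to find a central decomposition of greatest length of a
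$p$-group of class~$2$. Work on $p$-groups of higher class is announced
in the introduction of~\cite{WilsonJordan}. We know of no published
account of it, nor of a uniqueness theorem or a polynomial-time algorithm
for finite groups in general. Here we obtain both.

Let $\gamma_j(G)$ and $Z_j(G)$ denote the terms of the lower and upper
central series, and let $\ov H$ be the image of a subgroup $H$ in
$G/Z(G)$. The first theorem applies, in particular, to all groups of odd
order.

\begin{theorem}\label{krs}
Let $\HH=\{H_1,\ldots,H_k\}$ and $\KK=\{K_1,\ldots,K_l\}$ be fully refined
central decompositions of a finite group $G$. Suppose that
$|Z_2(G)/Z(G)|$ is odd, or that both $\HH$ and $\KK$ have greatest length
among such decompositions. Then $k=l$ and, after renumbering $\KK$,
\begin{enumerate}
\item[(i)] a central automorphism of $G/Z(G)$ maps $\ov{H_i}$ onto
$\ov{K_i}$ for all $i$; in particular $H_i/Z(H_i)\cong K_i/Z(K_i)$;
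\item[(ii)] $\gamma_j(H_i)=\gamma_j(K_i)$ for all $i$ and all
$j\geqslant 2$.
\end{enumerate}
\end{theorem}

Without either hypothesis, the failure of uniqueness can be described
exactly. The \emph{type} of a member $H$ is the pair $(H',H/Z(H))$, where
the first entry is a subgroup of $G$ and the second is taken up to
isomorphism. If $\tau=(D,X)$ is a type, then we put
$\tau^{(2)}=(D,X\times X)$.

\begin{theorem}\label{general}
Let $G$ be a finite group and $\HH$ a fully refined central decomposition
of $G$ of greatest length. Then there are pairwise disjoint subsets
$\HH_1,\ldots,\HH_s$ of $\HH$, where $s\geqslant 0$, with the following
properties.
\begin{enumerate}
\item[(i)] $\HH_i$ has $d_i\geqslant 3$ members. They are $2$-groups of
class~$2$, and they have the same type $\tau_i$.
\item[(ii)] The multisets of types of the fully refined central
decompositions of $G$ are precisely those obtained from that of $\HH$ by
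choosing integers $j_i$ with $0\leqslant 2j_i<d_i$ and replacing, for
each $i$, $2j_i$ copies of $\tau_i$ by $j_i$ copies of $\tau_i^{(2)}$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{lengths}
Let $G$ be a non-trivial finite group. The set of derived subgroups of
the members, and the multiset of types of those members which are not
$2$-groups of class~$2$, are the same for all fully refined central
decompositions of $G$. The lengths of these decompositions form an
interval of integers, whose endpoints satisfy
$k_{\max}\leqslant 2k_{\min}-1$.
\end{corollary}

These results are proved in Section~\ref{secunique}, where we also show
that the last inequality is sharp for every value of $k_{\min}$.

Two groups $H$ and $K$ are \emph{isoclinic}, in the sense of
Hall~\cite{Hall}, if there are isomorphisms $H/Z(H)\to K/Z(K)$ and
$H'\to K'$ which are compatible with taking commutators.

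\begin{theorem}\label{isocl}
Suppose in Theorem~{\rm\ref{krs}} that $|Z_2(G)/Z(G)|$ is odd. Then the
numbering can be chosen so that, in addition, $K_i$ is isoclinic to $H_i$
unless $H_i$ is nilpotent of class~$2$. In the excluded case $K_i$ lies
in one of at most two isoclinism classes, which do not depend on $\KK$.
\end{theorem}

Two classes can indeed occur, for every odd prime $p$, in a group of
class~$2$ and exponent~$p$. This is Theorem~\ref{counter}, and it gives a
negative answer to Wilson's question. Finally, the decompositions can be
computed efficiently.

\begin{theorem}\label{algo}
There is a deterministic polynomial-time algorithm which, given
generators for a permutation group $G$, returns a fully refined central
decomposition of $G$ of each possible length.
\end{theorem}

If $G$ has class~$2$, then commutation is a bilinear map on the abelian
group $G/Z(G)$, and Wilson's method is to study the idempotent
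endomorphisms which are self-adjoint for this map. In general commutation
is not bilinear, and the endomorphisms of $G/Z(G)$ do not form a ring.
Our main step is to construct, for every finite group, a ring with
involution whose self-adjoint idempotents still describe the central
decompositions. We then reduce this ring modulo a nilpotent ideal,
following Quebbemann, Scharlau and Schulte~\cite{QSS} and
Wilson~\cite{WilsonJordan,WilsonCentral}.

Maps are written on the left, and $[g,h]=g^{-1}h^{-1}gh$. Two subgroups
are said to \emph{commute} if they centralise each other. In a ring with
involution $*$, a \emph{projection} is an element $e$ with $e=e^2=e^*$. A
non-zero projection is \emph{primitive} if it is not the sum of two
non-zero orthogonal projections. A \emph{frame} is a set of pairwise
orthogonal primitive projections with sum~$1$.

The ring is constructed in Section~\ref{secring}.
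Sections~\ref{secunique}, \ref{secisocl} and~\ref{secalgo} contain the
proofs of the theorems above, and Section~\ref{secwilson} is devoted to
Wilson's question.

\section{A ring with involution and its frames}\label{secring}

Let $G$ be a finite group, and set $Z=Z(G)$, $Q=G/Z$, $C=Z(Q)$ and
$V=Q/Q'$. Define $\kappa\colon Q\times Q\to G'$ by $\kappa(gZ,hZ)=[g,h]$.
If $X$ and $Y$ are commuting subgroups of $Q$, then $\kappa$ maps
$X\times Y$ into $Z$, and there it is a homomorphism in each variable.

Fix a direct decomposition
\begin{equation}\label{remak}
Q=Q_0\times Q_1\times\cdots\times Q_m,
\end{equation}
in which $Q_0$ is abelian and $Q_1,\ldots,Q_m$ are non-abelian and
directly indecomposable. We allow $Q_0=1$ and $m=0$. The component of
$x\in Q$ in $Q_i$ is denoted by $x_i$. For $S\subseteq\{1,\ldots,m\}$ we
put $x_S=\prod_{i\in S}x_i$, and we let $1_S\in\Z^m$ be the
characteristic vector of $S$. Set
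$$
\omega(x,y)=\prod_{0\leqslant i,j\leqslant m,\ i\neq j}\kappa(x_i,y_j).
$$
This lies in $Z$ and is a homomorphism in each variable, so $\omega$ can
be viewed as a map $V\times V\to Z$. The first lemma separates this
bilinear part of commutation from the rest.

\begin{lemma}\label{expand}
For $x,y\in Q$ we have
$\kappa(x,y)=\omega(x,y)\prod_{i=0}^m\kappa(x_i,y_i)$, and the factors on
the right commute.
\end{lemma}
\begin{proof}
Let $G_i$ be the preimage of $Q_i$ in $G$. If $i\neq j$ then
$[G_i,G_j]\leqslant Z$, and so $[G_i',G_j]=1$ by the Three Subgroups
Lemma. Let $g=g_0\cdots g_m$ and $h=h_0\cdots h_m$ with $g_i,h_i\in G_i$.
Expanding in the second variable gives
$[g_i,h]=[g_i,h_i]\prod_{j\neq i}[g_i,h_j]$. This element lies in
$G_i'Z$, so it is centralised by $G_j$ for $j\neq i$. Hence
$[g,h]=\prod_i[g_i,h]$.
\end{proof}

In formulae which involve only $V$, $C$ and $Z$, we write these groups
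additively. Both $V$ and $C$ inherit direct decompositions
from~\eqref{remak}. An element $n=(n_1,\ldots,n_m)$ of the ring $\Z^m$
acts on each of them as multiplication by $n_i$ on the $i$-th summand for
$i\geqslant 1$, and as zero on the summand with index $0$. These actions
commute with the natural map $\iota\colon C\to V$. Therefore
$$
R=\Z^m\oplus\Hom(V,C),\qquad
(n,\phi)(n',\phi')=(nn',\ n\phi'+\phi n'+\phi\iota\phi')
$$
defines an associative ring. Its identity is $((1,\ldots,1),\pi_0)$,
where $\pi_0(x)=x_0$. Let $\nu\colon R\to\Z^m$ be the ring homomorphism
$(n,\phi)\mapsto n$, and let $N=\nu^{-1}(\{0,1\}^m)$. The set $N$ is
closed under multiplication and contains every idempotent of $R$.
Identifying $\Hom(V,C)$ with $\Hom(Q,C)$, we let $r=(1_S,\phi)\in N$ act
on $Q$ as the endomorphism
$$
r(x)=x_S\,\phi(x).
$$
On these endomorphisms the addition of $R$ extends the partial addition
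used by Fitting~\cite{Fitting}.

\begin{lemma}\label{endo}
\begin{enumerate}
\item[(i)] Distinct elements of $N$ act differently on $Q$, the identity
acts as the identity map, and multiplication in $N$ corresponds to
composition. If $r,s,r+s\in N$, then $r(Q)$ and $s(Q)$ commute and
$(r+s)(x)=r(x)s(x)$.
\item[(ii)] If $e,f\in R$ are orthogonal idempotents, then
$(e+f)(Q)=e(Q)\times f(Q)$.
\item[(iii)] If $Q=P_1\times\cdots\times P_k$, then the coordinate maps
$Q\to P_j$ are given by pairwise orthogonal idempotents of $R$ with
sum~$1$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) If $r=(1_S,\phi)$, then $S$ is the set of those $i$ for which
$r(Q_i')\neq 1$. Thus the action determines $S$, and then it determines
$\phi$. The sum of $(1_S,\phi)$ and $(1_{S'},\phi')$ lies in $N$ only if
$S\cap S'=\emptyset$. The remaining assertions now follow from the
definitions.

(ii) The group $(e+f)(Q)$ contains $e(Q)$ and $f(Q)$, and by~(i) it is
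the product of these commuting subgroups. They meet trivially, because
$e$ fixes the first elementwise and annihilates the second.

(iii) Refine~\eqref{remak} and the given decomposition to decompositions
with indecomposable factors. By the Krull--Remak--Schmidt theorem, a
central automorphism $\alpha$ of $Q$ carries the first refinement to the
second. Hence the coordinate map $\varepsilon_j$ onto $P_j$ equals
$\alpha\rho_j\alpha^{-1}$, where $\rho_j$ is a coordinate map satisfying
$\rho_j(x)\in x_{S_j}Q_0$, and the sets $S_j$ are disjoint with union
$\{1,\ldots,m\}$. As $\alpha$ is trivial on $Q/C$ and
$\rho_j(C)\leqslant C$, the element
$\phi_j(x)=x_{S_j}^{-1}\varepsilon_j(x)$ lies in $C$ for all $x$. It
follows that $\phi_j$ is a homomorphism, and that $\varepsilon_j$ is
given by $(1_{S_j},\phi_j)$. By~(i), these elements are orthogonal
idempotents with sum~$1$.
\end{proof}

Let $\beta\colon C\times V\to Z$ be the bilinear map induced by $\kappa$.
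If $\beta(t,V)=0$ then $t=0$, by the definition of $Z$. Put
$\delta(t,x)=\beta(t,x)-\omega(\iota t,x)$. By Lemma~\ref{expand} we have
$\delta(t,x)=\sum_i\beta(t_i,x_i)$. Thus, for $x,y\in V$, $t,t'\in C$ and
$n\in\Z^m$,
\begin{equation}\label{rules}
\omega(x,y)=-\omega(y,x),\quad
\beta(t,\iota t')=-\beta(t',\iota t),\quad
\delta(nt,x)=\delta(t,nx).
\end{equation}
For $r=(n,\phi)\in R$ define $\Omega_r\colon V\times V\to Z$ by
$$
\Omega_r(x,y)=\omega(nx,y)+\beta(\phi x,y).
$$
We call $s\in R$ an \emph{adjoint} of $r$ if
\begin{equation}\label{adj}
\nu(s)=\nu(r)\quad\mbox{and}\quad
\Omega_r(x,y)+\Omega_s(y,x)=0\quad\mbox{for all }x,y\in V.
\end{equation}
Let $A$ be the set of elements of $R$ which have an adjoint.

\begin{lemma}\label{ring}
Each $r\in A$ has a unique adjoint $r^*$. The set $A$ is a subring of $R$
containing $1$, and $*$ is an involution of $A$. If $r,s\in N$ and
$\nu(r)=\nu(s)$, then $s$ is the adjoint of $r$ if and only if
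\begin{equation}\label{trueadj}
\kappa(r(x),y)=\kappa(x,s(y))\quad\mbox{for all }x,y\in Q.
\end{equation}
\end{lemma}
\begin{proof}
If $(n,\psi)$ and $(n,\psi')$ are adjoints of $r$, then
$\beta((\psi-\psi')y,x)=0$ for all $x$ and $y$, and so $\psi=\psi'$.
Condition~\eqref{adj} is additive and symmetric in the pair $(r,s)$.
Hence $A$ is an additive group, $*$ is additive, and $r^{**}=r$.

Suppose that $\nu(r)=\nu(s)=1_S$. We have
$\kappa(tx,y)=\kappa(t,y)\kappa(x,y)$ for $t\in C$, so Lemma~\ref{expand}
gives, in multiplicative notation,
$$
\kappa(r(x),y)=\Omega_r(x,y)\prod_{i\in S}\kappa(x_i,y_i),\qquad
\kappa(x,s(y))=\Omega_s(y,x)^{-1}\prod_{i\in S}\kappa(x_i,y_i).
$$
This proves the last assertion, and shows that $1\in A$.

It remains to consider products. Let $r=(n,\phi)$ and $r'=(n',\phi')$
have adjoints $s=(n,\psi)$ and $s'=(n',\psi')$. Fix $x,y\in V$, and put
$x'=n'x+\iota\phi'x$ and $y'=ny+\iota\psi y$. Using the definition of the
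product, and then~\eqref{adj} and~\eqref{rules}, we find
\begin{align*}
\Omega_{rr'}(x,y)&=\Omega_r(x',y)+\delta(n\phi'x,y)
=-\Omega_s(y,x')+\delta(\phi'x,ny),\\
\Omega_{s's}(y,x)&=\Omega_{s'}(y',x)+\delta(n'\psi y,x)
=-\Omega_{r'}(x,y')+\delta(\psi y,n'x).
\end{align*}
On the other hand,
\begin{align*}
\Omega_s(y,x')&=\omega(ny,n'x)+\omega(ny,\iota\phi'x)
+\beta(\psi y,n'x)+\beta(\psi y,\iota\phi'x),\\
\Omega_{r'}(x,y')&=\omega(n'x,ny)+\omega(n'x,\iota\psi y)
+\beta(\phi'x,ny)+\beta(\phi'x,\iota\psi y).
\end{align*}
Add the last two equations. By~\eqref{rules} the first terms on the right
cancel, as do the fourth terms, and what remains is
$\delta(\phi'x,ny)+\delta(\psi y,n'x)$. Therefore
$\Omega_{rr'}(x,y)+\Omega_{s's}(y,x)=0$, and $s's$ is the adjoint of
$rr'$.
\end{proof}

If $G$ has class~$2$, then $m=0$ and $R=N=\End(Q)$, so $A$ is the ring of
adjoints used by Wilson. For $m>0$ the ring $A$ is infinite. We now
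relate its frames to the group.

\begin{lemma}\label{factors}
Let $G=H_1\cdots H_k$, where the $H_i$ commute pairwise. Then
$Z(H_i)=H_i\cap Z$, $Z=Z(H_1)\cdots Z(H_k)$, and
$Q=\ov{H_1}\times\cdots\times\ov{H_k}$. The corresponding idempotents
$e_i$ are projections of $A$. Moreover, $e_i=0$ if and only if $H_i$ is
abelian, and a non-zero $e_i$ is primitive if and only if $H_i$ is not a
product of two commuting non-abelian subgroups.
\end{lemma}
\begin{proof}
An element of $H_i$ which centralises $H_i$ is central in $G$. If
$h_1\cdots h_k\in Z$ with $h_i\in H_i$, then each $h_i$ centralises
$H_i$. This gives the three equalities and the criterion for $e_i=0$. If
$g=\prod_j g_j$ and $h=\prod_j h_j$ with $g_j,h_j\in H_j$, then
$[g_i,h]=[g_i,h_i]=[g,h_i]$. Thus $e_i^*=e_i$ by Lemma~\ref{ring}.

If $H_i$ is a product of two commuting non-abelian subgroups, then we
apply what has been proved to the longer factorisation of $G$, and see
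that $e_i$ is not primitive. Conversely, let $e_i=f+f'$ with non-zero
orthogonal projections $f$ and $f'$. Then $\ov{H_i}=f(Q)\times f'(Q)$ and
$\kappa(f(x),f'(y))=\kappa(x,ff'(y))=1$. So $H_i$ is the product of the
preimages in $H_i$ of $f(Q)$ and $f'(Q)$, and these commute. Neither is
central in $G$, and hence neither is abelian.
\end{proof}

\begin{lemma}\label{frames}
The projections belonging to the non-abelian members of a fully refined
central decomposition of $G$ form a frame of $A$, and every frame arises
in this way. The number of abelian members is the same in all fully
refined central decompositions of $G$.
\end{lemma}
\begin{proof}
If a group is a product of two commuting non-abelian subgroups, then both
are proper. So the first assertion follows from Lemma~\ref{factors}.

Let $\{e_1,\ldots,e_k\}$ be a frame, and choose $H_i\leqslant G$ minimal
subject to $\ov{H_i}=e_i(Q)$. The $H_i$ commute by~\eqref{trueadj}, and
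$G=H_1\cdots H_kZ$. Suppose that $H_i=XY$ with $[X,Y]=1$. As $e_i$ is
primitive, one factor, say $Y$, is abelian. Then $Y\leqslant Z$, and
$X=H_i$ by minimality. Thus $H_i$ is centrally indecomposable. Adjoin
cyclic subgroups of prime-power order which generate $Z$, and discard
redundant ones in turn. No $H_i$ is redundant, so we obtain a fully
refined decomposition with the given frame.

Now take any fully refined decomposition. Its abelian members
$Y_1,\ldots,Y_t$ are central and cyclic of prime-power order. A
non-abelian member $H$ satisfies $Z(H)\leqslant\Phi(H)$, for otherwise it
would be the product of $Z(H)$ and a maximal subgroup. As $H$ and $Z$ are
normal in $G$, both $\Phi(H)$ and $\Phi(Z)$ lie in $\Phi(G)$. Hence
$W=Z/(Z\cap\Phi(G))$ has square-free exponent and is generated by the
images of the $Y_j$. None of these images lies in the product of the
others, since the corresponding $Y_j$ could then be omitted from the
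decomposition. So the images have prime order and $W$ is their direct
product. Thus $t$ is the composition length of $W$.
\end{proof}

\section{Proof of Theorems~\ref{krs} and~\ref{general}}\label{secunique}

We keep the notation of the previous section. Let $T=A\cap\ker\nu$. This
is a finite $*$-invariant ideal of $A$. Let $J$ be the largest nilpotent
ideal of the ring $T$. Then $J^*=J$. Since
$(AJA)^3\subseteq TJT\subseteq J$, the ideal $AJA$ is nilpotent, and so
$J$ is an ideal of $A$. A tilde will denote images in $\wt A=A/J$. Note
that $\nu$ and $*$ are defined on $\wt A$.

The finite ring $\wt T$ is semisimple, so it has an identity element $u$,
which is a central projection of $\wt A$. The ideal $(1-u)\wt A$ is
mapped by $\nu$ isomorphically onto the subring $\nu(A)$ of $\Z^m$. Hence
it is commutative, it has finitely many idempotents, and $*$ is trivial
on it. The ring $\wt T$ is a direct sum of matrix algebras over finite
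fields, and these are permuted by $*$. Every involution of a matrix
algebra over a field is the adjoint map of a non-degenerate hermitian,
symmetric or alternating form; see~\cite{KMRT}, Theorem~4.2. Here
``hermitian'' refers to a non-trivial field automorphism. Consequently
$\wt A$ is a direct sum of $*$-invariant ideals, which we call
\emph{blocks}, of the following kinds:
\begin{enumerate}
\item[(a)] a summand of $(1-u)\wt A$ whose only non-zero idempotent is
its identity;
\item[(b)] $M\oplus M^*$, where $M$ is a matrix algebra over a finite
field;
\item[(c)] $\End_\F(U)$, where $\F$ is a finite field and $*$ is the
adjoint map of a form on $U$ as above.
\end{enumerate}
A block is \emph{exceptional} if it is of kind~(c), the field has
characteristic~$2$, the form is symmetric but not alternating, and
$\dim U\geqslant 3$. A primitive projection of $\wt A$ lies in a single
block. The frames of $\wt A$ are therefore obtained by choosing a frame
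in each block.

Let $e$ and $f$ be idempotents of $A$. By an \emph{equivalence} from $e$
to $f$ we mean an element $b\in fAe$ with $\nu(b)=\nu(e)$, for which
there is an \emph{inverse} $a\in eAf$ satisfying $ab=e$ and $ba=f$. Then
$\nu(f)=\nu(e)$ and $\nu(a)=\nu(e)\nu(a)=\nu(ba)=\nu(e)$, so that
$a,b\in N$. We use the same terms in $\wt A$.

\begin{lemma}\label{lift}
\begin{enumerate}
\item[(i)] Let $e\in A$ be a projection. Every idempotent of
$\wt e\wt A\wt e$ is the image of an idempotent of $eAe$, and every
projection of $\wt e\wt A\wt e$ is the image of a projection of $eAe$.
\item[(ii)] A frame of $A$ is mapped bijectively onto a frame of $\wt A$,
and every frame of $\wt A$ is obtained in this way.
\item[(iii)] If $e,f\in A$ are idempotents, $b\in fAe$, and $\wt b$ is an
equivalence from $\wt e$ to $\wt f$, then $b$ is an equivalence from $e$
to $f$.
\end{enumerate}
\end{lemma}
\begin{proof}
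(i) Let $h\in eAe$ be a preimage of the given idempotent. In the case of
a projection we replace $h$ by $h^*h$, and so assume that $h^*=h$. Now
$w=h^2-h$ lies in $J$. Replacing $h$ by $3h^2-2h^3$ preserves $\wt h$ and
self-adjointness, and changes $w$ into $w^2(4w-3)$. As $J$ is nilpotent,
repetition leads to an idempotent.

(ii) The ideal $J$ contains no non-zero idempotent. With~(i), this shows
that a projection $e$ is primitive if and only if $\wt e$ is. To lift a
frame of $\wt A$, lift its members one at a time, applying~(i) with
$e=1-e_1-\cdots-e_j$ when $e_1,\ldots,e_j$ have been found.

(iii) Let $a_0\in eAf$ be a preimage of the inverse of $\wt b$. Then
$a_0b\in e+eJe$ is a unit of $eAe$, and similarly $ba_0$ is a unit of
$fAf$. So $b$ has a left and a right inverse in $eAf$, and these
coincide.
\end{proof}

For an idempotent $e\in A$ let
$D(e)=\gen{\kappa(e(x),y)\mid x,y\in Q}$, and call $(D(e),e(Q))$ the
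\emph{type} of $e$. If $e$ belongs to a member $H$ of a central
decomposition, then $D(e)=[H,G]=H'$ and $e(Q)\cong H/Z(H)$. Thus $e$ and
$H$ have the same type.

\begin{lemma}\label{types}
An equivalence $b$ from $e$ to $f$ in $A$ induces an isomorphism
$e(Q)\to f(Q)$, and $e$ and $f$ have the same type. The sum of two
orthogonal idempotents of type $\tau$ has type $\tau^{(2)}$.
\end{lemma}
\begin{proof}
Let $a$ be the inverse of $b$. By Lemma~\ref{endo}(i), $b$ and $a$ induce
mutually inverse homomorphisms between $e(Q)$ and $f(Q)$. Further,
by~\eqref{trueadj},
$$
\kappa(e(x),y)=\kappa(a(b(x)),y)=\kappa(b(x),a^*(y))\in D(f).
$$
Hence $D(e)\leqslant D(f)$, and equality holds by symmetry. The last
assertion follows from Lemma~\ref{endo}(ii), because $[XY,G]=[X,G][Y,G]$
for normal subgroups $X$ and $Y$.
\end{proof}

The next lemma collects standard facts about forms. They play the same
part in~\cite{WilsonCentral}.

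\begin{lemma}\label{blocks}
\begin{enumerate}
\item[(i)] In a non-exceptional block all primitive projections are
equivalent, and all frames have the same size.
\item[(ii)] A frame of an exceptional block with $\dim U=d$ consists of
$d-2j$ projections of rank~$1$ and $j$ projections of rank~$2$. The
values of $j$ which occur are exactly those with $0\leqslant 2j<d$.
\end{enumerate}
\end{lemma}
\begin{proof}
There is nothing to prove for kind~(a). In a matrix algebra, idempotents
of equal rank are equivalent. The projections of a block of kind~(b) are
the elements $\varepsilon+\varepsilon^*$ with $\varepsilon\in M$
idempotent, and the primitive ones are those for which $\varepsilon$ has
rank~$1$. If $b\in M$ is an equivalence from $\varepsilon$ to $\eta$ with
inverse $a$, then $b+a^*$ is an equivalence from
$\varepsilon+\varepsilon^*$ to $\eta+\eta^*$, whose inverse is
$(b+a^*)^*$. This settles kind~(b).

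In a block of kind~(c), the projections are the orthogonal projections
onto non-degenerate subspaces. The frames correspond to the orthogonal
decompositions of $U$ into minimal non-zero non-degenerate subspaces.
Such a subspace is a line if it contains a non-isotropic vector, and
otherwise it is a plane on which the form is alternating. A hermitian
form, or a symmetric form in odd characteristic, admits only lines; an
alternating form admits only planes. A non-alternating form in dimension
at most $2$ admits only lines. This proves~(i).

In an exceptional block every decomposition contains a line, since the
form is not alternating. Every element of $\F$ is a square, so each
non-degenerate line contains a vector $v$ with $(v,v)=1$. Also, all
non-degenerate alternating planes are isometric. If $v_1,v_2,v_3$ are
orthonormal, then
\begin{equation}\label{move}
\gen{v_1}\perp\gen{v_2}\perp\gen{v_3}
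=\gen{v_1+v_2+v_3}\perp\gen{v_1+v_2,\ v_2+v_3},
\end{equation}
and the last summand is alternating. Thus three lines can be exchanged
for a line and a plane, and conversely. This gives~(ii).
\end{proof}

\begin{proof}[Proof of Theorems~{\rm\ref{krs}} and~{\rm\ref{general}}]
By Lemma~\ref{frames}, all fully refined decompositions have the same
number of abelian members. These have type $(1,1)$ and may be matched
arbitrarily. By Lemmas~\ref{frames} and~\ref{lift}(ii), the non-abelian
members give a frame in each block, and every choice of frames in the
blocks occurs.

Let $H$ be a non-abelian member with projection $e$. If $\wt e$ lies in a
block of kind~(a), then $\nu(e)\neq 0$ and $\ov H$ is non-abelian.
Otherwise $e\in T$ and $\ov H\leqslant C$. Then $H$ has class~$2$ and,
being centrally indecomposable, it is a $p$-group for some prime $p$. The
additive order of $e$ is a power of $p$, so its block has
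characteristic~$p$. In particular, the members belonging to exceptional
blocks are $2$-groups of class~$2$, and there is no exceptional block if
$|C|=|Z_2(G)/Z(G)|$ is odd.

By Lemma~\ref{blocks}, a decomposition has greatest length precisely when
$j=0$ in every exceptional block. Under either hypothesis of
Theorem~\ref{krs} we may therefore match the frames $\{e_i\}$ of $\HH$
and $\{f_i\}$ of $\KK$, block by block, so that $\wt e_i$ and $\wt f_i$
are equivalent. By Lemma~\ref{lift}(iii) there is an equivalence $b_i$
from $e_i$ to $f_i$, with inverse $a_i$, say. Then $b=\sum_i b_i$ is a
unit with inverse $\sum_i a_i$, and both elements have image
$(1,\ldots,1)$ under $\nu$. Hence $b$ acts on $Q$ as a central
automorphism. As $be_i=b_i=f_ib$, it maps $\ov{H_i}$ onto $\ov{K_i}$.
Lemma~\ref{types} gives $H_i'=K_i'$. Since
$\gamma_{j+1}(H)=[\gamma_j(H),G]$ for every member $H$, the later terms
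of the lower central series agree as well. This proves Theorem~\ref{krs}.

For Theorem~\ref{general}, let $\HH_i$ consist of the members of $\HH$
belonging to the $i$-th exceptional block. Then $d_i$ is the dimension of
the corresponding space $U$. By Lemmas~\ref{lift}(iii) and~\ref{types},
all idempotents of $A$ whose images have rank~$1$ in this block have the
same type $\tau_i$. A projection whose image has rank~$2$ in the block
is, by Lemma~\ref{lift}(i), a sum of two orthogonal idempotents of this
sort. So it has type $\tau_i^{(2)}$. Likewise, by Lemma~\ref{blocks}(i),
a non-exceptional block contributes the same multiset of types to every
decomposition. The theorem now follows from Lemma~\ref{blocks}(ii).
\end{proof}

\begin{proof}[Proof of Corollary~{\rm\ref{lengths}}]
The replacements in Theorem~\ref{general} involve only $2$-groups of
class~$2$, and they preserve the set of derived subgroups. The lengths
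are the numbers $k_{\max}-\sum_i j_i$. These form an interval, and
$\sum_i 2j_i\leqslant k_{\max}-1$.
\end{proof}

Our examples are built from the vector product $x\times y$ in dimension
three.

\begin{lemma}\label{cross}
Let $\F$ be a finite field and $\Lambda$ an additive subgroup of $\F^3$
with $|\Lambda|<|\F|$. If $X$ and $Y$ are additive endomorphisms of
$\F^3$, such that $Xx\times y-x\times Yy\in\Lambda$ for all $x$ and $y$,
then $X=Y$ is multiplication by an element of $\F$.
\end{lemma}
\begin{proof}
Fix $x$. Taking the scalar product with $x$, we see that the $\F$-linear
form $y\mapsto\det(x,Xx,y)$ has at most $|\Lambda|$ values. Hence it is
zero, and $Xx\in\F x$. Comparing $Xx$, $Xx'$ and $X(x+x')$ for linearly
independent $x$ and $x'$, we find that $X$ is a scalar $\mu$. Then, for
each $y$, the $\F$-subspace $\{x\times(\mu y-Yy)\mid x\in\F^3\}$ lies in
$\Lambda$. So it is zero, and $Yy=\mu y$.
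\end{proof}

\begin{example}\label{tang}
Let $E$ be the largest group of class~$2$ generated by three involutions.
Then $E'=Z(E)$, and both $E'$ and $E/E'$ can be identified with $\F_2^3$
so that commutation is the vector product. Let $E_d$ be the central
product of $d$ copies of $E$ with their centres identified. Its central
quotient is $\F_2^d\otimes\F_2^3$, and
$\kappa(v\otimes x,w\otimes y)=(v,w)\,x\times y$, where $(v,w)$ is the
standard scalar product. Write an endomorphism and its adjoint as
$d\times d$ matrices over $\End(\F_2^3)$, and apply Lemma~\ref{cross},
with $\Lambda=0$, to their entries. This shows that $A$ is the algebra of
$d\times d$ matrices over $\F_2$, with transposition. There are no
abelian members, since $Z(E_d)=\Phi(E_d)$. If $d=2k-1$, then the lengths
which occur are $k,k+1,\ldots,2k-1$, and so Corollary~\ref{lengths} is
sharp. For $d=3$ compare Tang's example in~\cite{Tang70}, Section~6, and
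its discussion in~\cite{WilsonCentral}.
\end{example}

\section{Proof of Theorem~\ref{isocl}}\label{secisocl}

Assume that $|C|$ is odd. Then $|T|$ is odd as well.

\begin{lemma}\label{unitary}
Let $H$ and $K$ be members of central decompositions of $G$, with
projections $e$ and $f$. If there is an equivalence $b_0$ from $\wt e$ to
$\wt f$ with $b_0^*b_0=\wt e$, then $H$ and $K$ are isoclinic.
\end{lemma}
\begin{proof}
Lift $b_0$ to an equivalence $b$ from $e$ to $f$. The self-adjoint
element $h=b^*b$ lies in the multiplicative group $e+eJe$, which has odd
order. So some positive power $c$ of $h$ satisfies $c^2h=e$. Then $v=bc$
is an equivalence from $e$ to $f$, and $v^*v=chc=e$. For $x,y\in e(Q)$ we
obtain
$$
\kappa(v(x),v(y))=\kappa(x,v^*v(y))=\kappa(x,y).
$$
By Lemma~\ref{types}, $v$ induces an isomorphism $H/Z(H)\to K/Z(K)$, and
$H'=K'$. This isomorphism and the identity map of $H'$ form an
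isoclinism.
\end{proof}

Match the members of $\HH$ and $\KK$ block by block, as before. Abelian
groups are all isoclinic, so we consider two primitive projections
$\wt e$ and $\wt f$ in the same block. For kind~(a) we have
$\wt e=\wt f$, and Lemma~\ref{unitary} applies with $b_0=\wt e$. This
covers all non-abelian members which do not have class~$2$. For kind~(b),
a suitable $b_0$ was exhibited in the proof of Lemma~\ref{blocks}. For
kind~(c), any isometry $\wt eU\to\wt fU$, extended by zero on the
orthogonal complement, can be taken as $b_0$. Over a finite field of odd
order there is one isometry class of non-degenerate hermitian lines, one
of alternating planes, and two of symmetric lines. Hence the members
belonging to a given block, in all fully refined decompositions together,
fall into at most two isoclinism classes. Theorem~\ref{isocl} follows.

The parity condition cannot be omitted, even for members which are not
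nilpotent.

\begin{example}
Take the group $E_3$ of Example~\ref{tang}, and let $v_1,v_2,v_3$ be the
standard basis of the first tensor factor. For a subspace $X$ of this
factor, let $E(X)$ be the preimage in $E_3$ of $X\otimes\F_2^3$. Choose a
non-zero linear form $\lambda$ on $\F_2^3$. Let $G=C_3\rtimes E_3$, where
$Z(E_3)$ acts trivially on the cyclic group $C_3$, and $v\otimes x$
inverts it precisely when $(v,v_1+v_2)\lambda(x)=1$. Put
$X_1=\gen{v_1,v_2}$, $X_2=\gen{v_1+v_2,v_2+v_3}$ and $H_i=C_3E(X_i)$.
Then $\{H_i,E(X_i^\perp)\}$ is a central decomposition of $G$, whose
second member is centrally indecomposable.

Suppose that $H_i=KL$ with $[K,L]=1$. One of the factors, say $L$, has
trivial image in the quotient $S_3$ of $H_i$. Then $L$ lies in $E(X_i)$
and centralises $C_3$, and $E(X_i)=(K\cap E(X_i))L$. By
Example~\ref{tang}, $LZ(E_3)=E(Y)$ for a non-degenerate subspace $Y$ of
$X_i\cap\gen{v_1+v_2}^\perp=\gen{v_1+v_2}$. This forces $Y=0$. Hence
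$L\leqslant Z(E_3)=\Phi(E(X_i))$, and $K=H_i$. So both decompositions are
fully refined.

The Sylow $2$-subgroup $E(X_i)$ of $H_i$ contains $Z(H_i)$. It is a
product of two commuting non-abelian subgroups for $i=1$, but not for
$i=2$. Therefore $H_1$ and $H_2$ are not isoclinic.
\end{example}

\section{Proof of Theorem~\ref{algo}}\label{secalgo}

Besides solving systems of linear congruences, we use the following
deterministic algorithms.
\begin{enumerate}
\item In a quotient of a permutation group one can compute orders, test
membership, and find the centre and the derived subgroup in polynomial
time. One can also find a basis of an abelian section, and coordinates
with respect to it. See Kantor and Luks~\cite{KL} and the summary
in~\cite{WilsonDirect}, Section~2.
\item A decomposition of a quotient of a permutation group into directly
indecomposable factors can be found in polynomial time
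(Wilson~\cite{WilsonDirect}).
\item Given a $d$-dimensional associative algebra over $\F_p$ by
structure constants, one can find its radical, the simple components of
the quotient by the radical, and isomorphisms of these with matrix
algebras over fields, in time polynomial in $p+d$
(R\'onyai~\cite{Ronyai}).
\end{enumerate}
The first two rely on the classification of finite simple groups, which
is used nowhere else in this article. Note that $\log|G|$ and the prime
divisors of $|G|$ are polynomially bounded in the degree of $G$.

We begin by computing $Z$, the decomposition~\eqref{remak}, and bases for
$Z$ and for the summands of $V$ and $C$. This gives the ring $R$ and the
maps $\omega$ and $\beta$ explicitly. It is enough to
impose~\eqref{adj} for basis elements $x$ and $y$. For $r=(n,\phi)$ and
$s=(n,\psi)$ this is a system of linear congruences, of polynomial size,
in the coordinates of $n$, $\phi$ and $\psi$. Solving it, we obtain
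additive generators of $A$ and of $T$, together with their adjoints.

The ring $T$ is the direct sum of its primary components $T_p$, and
$pT_p\subseteq J$. We apply R\'onyai's algorithms to each $T_p/pT_p$,
adjoining an identity if necessary. This gives $J$, the element $u$, and
the blocks of kinds~(b) and~(c). In a block of kind~(b), the elements
$\varepsilon+\varepsilon^*$ form a frame when $\varepsilon$ runs through
the diagonal matrix units of $M$.

In a block of kind~(c), let $\sigma$ be the restriction of $*$ to $\F$.
Up to a scalar factor, the Gram matrix of the form is the only non-zero
solution $\Gamma$ of the linear equations
$(X^\sigma)^{\mathsf T}\Gamma=\Gamma X^*$, where $X$ runs through a basis
of the block. The scalar does not affect orthogonality. The function
$v\mapsto(v,v)$ vanishes on a subspace if it vanishes on the vectors of
an $\F_p$-basis and on their pairwise sums. In a non-zero non-degenerate
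subspace we can therefore find a non-degenerate line or, failing that, a
non-degenerate alternating plane. Passing repeatedly to orthogonal
complements, we obtain a frame. In an exceptional block square roots are
found by repeated squaring, so we can use~\eqref{move} in either
direction to reach any admissible value of $j$.

For the blocks of kind~(a) we need the primitive idempotents of the ring
$\nu(A)\subseteq\Z^m$. We find them with a graph of the sort used by
Lenstra and Silverberg~\cite{LS}. Join distinct $i,j\in\{1,\ldots,m\}$ if
$\{n_i-n_j\mid n\in\nu(A)\}\neq\Z$. This is tested by computing a
greatest common divisor. An idempotent of $\nu(A)$ is constant on each
connected component. Conversely, let $S$ be a component. For $i\in S$ and
$j\notin S$ some element of $\nu(A)$ has $n_i-n_j=1$. Subtracting a
multiple of the identity, we get $w^{ij}\in\nu(A)$ with $i$-th entry $1$
and $j$-th entry $0$. Then
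$$
1_S=1-\prod_{i\in S}\Bigl(1-\prod_{j\notin S}w^{ij}\Bigr)\in\nu(A).
$$
So the primitive idempotents are the vectors $1_S$ of the components. For
each component we solve the congruences with $n=1_S$ to find $a\in A$
with $\nu(a)=1_S$. The identity of the corresponding block is
$(1-u)\wt a$.

We can now write down a frame of $\wt A$ of each possible size, and lift
it to a frame $\{e_1,\ldots,e_k\}$ of $A$ as in the proof of
Lemma~\ref{lift}. The nilpotency index of $J$ is at most $1+\log_2|T|$,
and the successive approximations lie in $N$, so this takes polynomial
time.

It remains to carry out the construction in Lemma~\ref{frames}. Let $L$
be the preimage of $e_i(Q)$ in $G$. For each prime $p$ choose
$p$-elements of $L$ which map bijectively onto a basis of the Sylow
$p$-subgroup of $L/L'Z$. Let $H_i$ be generated by $L'$ and all these
elements. Then $H_iZ=L$. Corresponding Sylow subgroups of $H_i/L'$ and
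$L/L'Z$ need the same number of generators, so the kernel of the
surjection $H_i/L'\to L/L'Z$ lies in $\Phi(H_i/L')$. If $K\leqslant H_i$
and $KZ=L$, then $K\geqslant K'=L'$, and it follows that $K=H_i$. Thus
$H_i$ has the required minimality. Finally we adjoin the cyclic factors
of a primary decomposition of $Z$, and discard the redundant ones by
membership tests. This proves Theorem~\ref{algo}.

\section{A question of Wilson}\label{secwilson}

In a group of class~$2$ and exponent~$p$, a non-abelian member $H$ of a
fully refined decomposition satisfies $Z(H)=\Phi(H)=H'$. So
Theorem~\ref{krs} contains the result of~\cite{WilsonJordan} that the
orders of the members and of their centres are invariants. We show that
their isomorphism types are not.

\begin{theorem}\label{counter}
For every odd prime $p$ there is a group of order $p^{33}$, class~$2$ and
exponent~$p$ with fully refined central decompositions $\{H_1,H_2\}$ and
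$\{K_1,K_2\}$, such that $H_1\cong H_2$ and $K_1\cong K_2$, while $H_1$
and $K_1$ are not isoclinic.
\end{theorem}
\begin{proof}
Let $\F=\F_{p^4}$, and let $W$ be the additive group $\F^3/\F_p^3$. For
non-zero $\lambda\in\F$ define $\kappa_\lambda\colon\F^3\times\F^3\to W$
by $\kappa_\lambda(x,y)=\lambda(x\times y)+\F_p^3$. Let $P_\lambda$ be
the set of pairs $(x,w)$, where $x\in\F^3$ and $w\in W$, with the
multiplication
$$
(x,w)(y,w')=\bigl(x+y,\ w+w'+\tfrac12\kappa_\lambda(x,y)\bigr).
$$
This is a group of class~$2$ and exponent~$p$, in which commutation is
given by $\kappa_\lambda$. Every vector of $\F^3$ is a vector product,
and $\F_p^3$ contains no non-zero $\F$-subspace. Hence
$Z(P_\lambda)=P_\lambda'=\Phi(P_\lambda)=W$. By Lemma~\ref{cross}, with
$\Lambda=\lambda^{-1}\F_p^3$, the ring $A$ of $P_\lambda$ is the field
$\F$. By Lemma~\ref{factors}, if $P_\lambda$ is a product of two
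commuting subgroups, then one of them lies in $W$, and so the other is
the whole group. Thus $P_\lambda$ is centrally indecomposable.

Construct $G$ in the same way from $\F^3\oplus\F^3$, the group $W$, and
the map
$$
\bigl((x,x'),(y,y')\bigr)\mapsto\kappa_1(x,y)+\kappa_1(x',y').
$$
Then $|G|=p^{24+9}$. The preimages $H_1$ and $H_2$ of the two summands
form a central decomposition, and both are isomorphic to $P_1$. Let
$\theta$ be a non-square in $\F$, and write $\theta=\xi^2+\eta^2$, as is
possible in every finite field. Let $K_1$ and $K_2$ be the preimages of
$$
\{(\xi x,\eta x)\mid x\in\F^3\}\quad\mbox{and}\quad
\{(-\eta x,\xi x)\mid x\in\F^3\}.
$$
They commute and generate $G$, and both are isomorphic to $P_\theta$.

Suppose that $P_1$ and $P_\theta$ are isoclinic. Then there are additive
automorphisms $g$ of $\F^3$ and $h$ of $W$, such that
\begin{equation}\label{pseudo}
\kappa_\theta(gx,gy)=h\,\kappa_1(x,y)\quad\mbox{for all }x,y\in\F^3.
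\end{equation}
A scalar $\mu\in\F$ is self-adjoint for $\kappa_1$, so $g\mu g^{-1}$ is
self-adjoint for $\kappa_\theta$. By Lemma~\ref{cross} it is a scalar
$\mu^\sigma$. Then $\sigma$ is an automorphism of $\F$, and
$gx=Mx^\sigma$ for some $M\in\mathrm{GL}_3(\F)$. Consequently
$$
\theta(gx\times gy)=L(x\times y)^\sigma,\quad\mbox{where}\quad
L=\theta\det(M)\,(M^{-1})^{\mathsf T}.
$$
Each vector of $\F_p^3$ has the form $x\times y$ and is fixed by
$\sigma$, so~\eqref{pseudo} shows that $L$ maps $\F_p^3$ into itself.
Therefore $\det L=\theta^3\det(M)^2$ is a non-zero element of $\F_p$. But
every element of $\F_p$ is a square in $\F$, while $\theta^3\det(M)^2$ is
not. This contradiction proves the theorem.
\end{proof}

\end{document}
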